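\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Universal $\mathbb R$-trees at infinity]
{Universal $\mathbb R$-trees at infinity of groups and of spaces of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}
\begin{abstract}
We prove that the $2^{\aleph_0}$-universal $\mathbb R$-tree embeds isometrically at infinity into every finitely generated non-amenable group, for every word metric and every sequence of scaling factors. For non-elementary hyperbolic groups this was conjectured by Dyubina and Polterovich. We prove the same for every finitely generated elementary amenable group that is not virtually nilpotent. Hence a finitely generated linear or solvable group contains the tree at infinity if and only if its growth is exponential. We also show that the tree embeds at infinity, with distortion at most $2$, into every group or graph of bounded degree that has exponential growth.
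\end{abstract}
\maketitle

\section{Introduction and main results}
\subsection{The universal $\mathbb R$-tree}
When a hyperbolic space is rescaled by factors tending to zero, it degenerates to a real tree (see [Gr]). Dyubina and Polterovich [DP] described a universal real tree as a space of functions. They showed that in negatively curved manifolds and in free groups this tree is reached by ordinary limits, with no use of ultrafilters. Our purpose is to show that this phenomenon extends far beyond hyperbolic geometry.

We use the model of [DP], with binary sequences as values.
\begin{definition}
Let $A$ be the set of functions $f:[0,\rho_f)\to\{0,1\}^{\mathbb N}$, $0\le\rho_f<\infty$, such that for each $t\in[0,\rho_f)$ the function $f$ is constant on some interval $[t,t+\varepsilon]$, $\varepsilon>0$. The {\it separation moment} of $f,g\in A$ is
$$s(f,g)=\sup\{t\le\min(\rho_f,\rho_g)\mid f=g \text{ on } [0,t)\},$$
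and the distance between them is $d_A(f,g)=\rho_f+\rho_g-2s(f,g)$.
\end{definition}
The space $A$ is the unique complete $\mathbb R$-tree of valency $2^{\aleph_0}$ at all points. It contains an isometric copy of every $\mathbb R$-tree whose valencies are at most $2^{\aleph_0}$ (see [MNO], [DP]). We regard the empty function $f_\emptyset$ as its root.

\subsection{Isometric embedding at infinity}
\begin{definition}[see {[DP]}]
Let $\lambda_i\to\infty$ be positive numbers. A metric space $T$ {\it embeds isometrically at infinity} into a metric space $X$ {\it with scaling factors} $\lambda_i$ if there are maps $F_i:T\to X$ such that
$$\lim_{i\to\infty}\frac{d_X(F_i(t),F_i(t'))}{\lambda_i}=d_T(t,t')\qquad\text{for all }t,t'\in T.$$
\end{definition}
The main theorem of [DP] provides such an embedding of $A$ into two kinds of spaces: complete simply connected manifolds of curvature at most $-c<0$, and non-abelian free groups. Its authors conjectured that free groups can be replaced by arbitrary non-elementary hyperbolic groups. We know of no proof of this in the literature.

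We say that a group acts {\it geometrically} on $X$ if $X$ is a proper geodesic space and the action is isometric, properly discontinuous and cocompact. Such a group is finitely generated. The main examples are a group acting on any of its locally finite Cayley graphs, and the deck group of a normal covering of a closed Riemannian manifold.
\begin{theorem}\label{main}
Let $X$ be a geodesic metric space. Suppose that one of the following holds:

(a) $X$ is Gromov hyperbolic and its boundary has a uniformly perfect subset, for instance a connected subset with more than one point;

(b) a non-amenable group acts geometrically on $X$;

(c) an elementary amenable group which is not virtually nilpotent acts geometrically on $X$.

\noindent Then $A$ embeds isometrically at infinity into $X$, with any prescribed scaling factors $\lambda_i\to\infty$.
\end{theorem}
The theorem is proved in section 3. Part (a), which is the easiest, contains the manifold case of [DP]. Part (b) contains the free group case and proves the conjecture. It also applies to groups with no free subsemigroups, such as free Burnside groups of large odd exponent (see [Ad]). The proof of (b) needs only a symmetric random walk of positive speed. The proof of (c) also applies to every group having a finite index subgroup whose commutator subgroup is not finitely generated.

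For the groups in question the result is sharp (see section 3.4).
\begin{corollary}\label{iff}
Let $G$ act geometrically on $X$, and let $G$ be non-amenable or elementary amenable. Then the following are equivalent:

(i) $A$ embeds isometrically at infinity into $X$ with some scaling factors;

(ii) $A$ embeds isometrically at infinity into $X$ with all scaling factors;

(iii) $G$ is not virtually nilpotent.
\end{corollary}
This covers all solvable groups and, by the Tits alternative [Ti], all linear groups. For these groups (iii) is equivalent to exponential growth.

The closest earlier results concern quasi-isometric embeddings. Benjamini and Schramm [BS] found a quasi-isometrically embedded binary tree in every non-amenable group. Cornulier and Tessera [CT] found one in every solvable group of exponential growth. Such embeddings lose a multiplicative constant, so they do not give Theorem \ref{main}. Indeed, Mendel and Naor [MN] constructed metric spaces which contain all finite binary trees with bounded distortion, but not with distortion close to $1$.

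\subsection{Spaces of exponential growth}
If a factor $2$ is allowed, neither a group action nor hyperbolicity is needed.
\begin{definition}\label{growth}
A geodesic space $X$ has {\it bounded geometry} if there are $P\subset X$ and $R>0$ such that every point of $X$ is within distance $R$ of a point of $P$, and
$$V(r)=\sup_{x\in X}\#\bigl(P\cap B(x,r)\bigr)<\infty\qquad\text{for all }r\ge0,$$
where balls are closed. The limit $h=\lim_{r\to\infty}r^{-1}\log V(r)$ then exists and is finite (see section 2.2). We say that $X$ has {\it exponential growth} if $h>0$.
\end{definition}
Examples are Cayley graphs of groups of exponential growth, all connected graphs of bounded degree and exponential growth, and all complete Riemannian manifolds with Ricci curvature bounded below and exponential volume growth. For $f,g\in A$ put
$$d_A^*(f,g)=\max(\rho_f,\rho_g)-s(f,g).$$
Then $d_A/2\le d^*_A\le d_A$, and $d_A^*(f,g)=d_A(f,g)$ if one of the two functions extends the other.
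\begin{theorem}\label{exp}
Let $X$ be a geodesic space of bounded geometry and exponential growth, and let $\lambda_i\to\infty$. There are maps $F_i:A\to X$ such that for all $f,g\in A$
\begin{equation}\label{weak}
d^*_A(f,g)\le\liminf_{i\to\infty}\frac{d_X(F_if,F_ig)}{\lambda_i}\le
\limsup_{i\to\infty}\frac{d_X(F_if,F_ig)}{\lambda_i}\le d_A(f,g).
\end{equation}
If $X$ is also Gromov hyperbolic, these maps form an isometric embedding at infinity.
\end{theorem}
We prove this in sections 2.2 and 2.3. We do not know whether $d_A^*$ can be replaced by $d_A$ for every group of exponential growth. By Theorem \ref{main}, a counterexample would have to be amenable but not elementary amenable.
\begin{corollary}\label{banach}
A geodesic space of bounded geometry and exponential growth has no quasi-isometric embedding into a superreflexive Banach space. In particular, this holds for every finitely generated group of exponential growth.
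\end{corollary}
For non-amenable groups and for solvable groups this follows from [BS], [CT] and a theorem of Bourgain [Bo]. Groups with non-constant bounded harmonic functions were treated by Lee, Naor and Peres [LNP].

\subsection{Asymptotic cones}
Fix a non-principal ultrafilter $\omega$, points $O_i\in X$ and scaling factors $\lambda_i\to\infty$. The {\it asymptotic cone} $\operatorname{Con}_\omega(X,O_i,\lambda_i)$ consists of the sequences $(x_i)$ in $X$ with $d_X(O_i,x_i)/\lambda_i$ bounded. The distance is $\lim_\omega d_X(x_i,y_i)/\lambda_i$, and sequences at distance zero are identified.
\begin{corollary}\label{con}
Let $G$ be a finitely generated group of exponential growth with a word metric. Through every point of every asymptotic cone of $G$ passes a copy of $A$ with distortion at most $2$. If $G$ is non-amenable or elementary amenable, the copy can be chosen isometric.
\end{corollary}
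Isometric copies of $A$ were known in cones of non-elementary hyperbolic groups (see [DP], [Si]). More generally, Kent [Ke] found them in cones of groups when the cone has a cut point and more than two ends. Cones of solvable groups of exponential growth and of infinite Burnside groups have no cut points [DS], so Corollary \ref{con} does not follow from these results. In another direction, Erschler and Osin [EO] embed prescribed metric spaces into cones of groups constructed for that purpose.

\section{Finite trees and exponential growth}
\subsection{Reduction to finite trees}
Let $B_k$ be the set of binary words of length at most $k$. We write $|u|$ for the length of $u$, and $u\wedge v$ for the longest common prefix of $u$ and $v$. Put
$$d(u,v)=|u|+|v|-2|u\wedge v|,\qquad d^*(u,v)=\max(|u|,|v|)-|u\wedge v|.$$
Thus $(B_k,d)$ is the binary tree of depth $k$.
\begin{lemma}\label{approx}
There are maps $\pi_n:A\to B_{n^3}$ such that for all $f,g\in A$
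$$\frac{|\pi_nf|}{n^2}\to\rho_f,\qquad \frac{|\pi_nf\wedge\pi_ng|}{n^2}\to s(f,g).$$
\end{lemma}
\noindent{\bf Proof.}
For each integer $j$ with $0\le j<\min(\lceil n\rho_f\rceil,n^2)$ take the block formed by the first $n$ digits of $f(j/n)$. Let $\pi_nf$ be the concatenation of these blocks in the order of increasing $j$. For $n\ge\rho_f$ its length is $n\lceil n\rho_f\rceil$, which gives the first limit.

Let $s=s(f,g)$ and $n\ge\max(\rho_f,\rho_g)$. The blocks of $f$ and $g$ with $j<\lceil ns\rceil$ coincide. If $s=\min(\rho_f,\rho_g)$, they exhaust one of the two words. Otherwise $f$ and $g$ are both constant on some $[s,s+\varepsilon]$, and $f(s)\ne g(s)$ by the definition of $s$. Then for large $n$ the blocks with $j=\lceil ns\rceil$ exist and are different. In both cases
$$n\lceil ns\rceil\le|\pi_nf\wedge\pi_ng|\le n\lceil ns\rceil+n$$
for all large $n$. \qed

\begin{definition}
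A map $F:B_k\to X$ is a {\it $\lambda$-model} if for all $u,v\in B_k$
$$d(u,v)-1\le\frac{d_X(Fu,Fv)}{\lambda}\le d(u,v)+1.$$
It is a {\it weak $\lambda$-model} if this holds with $d^*(u,v)-1$ on the left. We say that $X$ {\it has (weak) models} if for every $k$ and all sufficiently large real $\lambda$ there is a (weak) $\lambda$-model $B_k\to X$.
\end{definition}
\begin{lemma}\label{reduce}
Let $\lambda_i\to\infty$. If $X$ has models, then $A$ embeds isometrically at infinity into $X$ with scaling factors $\lambda_i$. If $X$ has weak models, then there are maps $F_i$ satisfying (\ref{weak}).
\end{lemma}
\noindent{\bf Proof.}
Choose $\Lambda_n$ so that (weak) $\lambda$-models of $B_{n^3}$ exist for all $\lambda\ge\Lambda_n$. Let $n=n(i)$ be the largest integer $n\le i$ with $n^2\Lambda_n\le\lambda_i$. It is defined for large $i$, and $n(i)\to\infty$. Let $F_i$ be the composition of $\pi_n$ with a (weak) $(\lambda_i/n^2)$-model of $B_{n^3}$. In the case of models,
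$$\frac{d(\pi_nf,\pi_ng)-1}{n^2}\le\frac{d_X(F_if,F_ig)}{\lambda_i}\le\frac{d(\pi_nf,\pi_ng)+1}{n^2},$$
and both bounds tend to $d_A(f,g)$ by Lemma \ref{approx}. In the case of weak models the lower bound has $d^*$ in place of $d$ and tends to $d^*_A(f,g)$. \qed

\smallskip
A similar diagonal argument along an ultrafilter appears in [Ke]. It is Lemma \ref{approx} that allows us to take ordinary limits for all pairs of points at once.

\subsection{Construction of weak models}
Let $X,P,R,V$ be as in Definition \ref{growth}. Let $p\in P\cap B(x,r+r'+2R)$. A geodesic from $x$ to $p$ has a point within $r+R$ of $x$ and within $r'+R$ of $p$. Replacing it by a nearby point of $P$, we get
$$V(r+r'+2R)\le V(r+2R)\,V(r'+2R).$$
So $\log V(r+2R)$ is subadditive and non-decreasing. Therefore $h$ exists and is finite, and $V(r)=e^{hr+o(r)}$.

The next proof uses a tree of geodesics which has the same growth as the space, a familiar device for groups (see [Ly]).
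\begin{lemma}\label{weakmodels}
If $h>0$, then $X$ has weak models.
\end{lemma}
\noindent{\bf Proof.}
Fix $k\ge1$ and let $\lambda\to\infty$. Choose $x_0\in X$ such that $B(x_0,k\lambda+R)$ contains exactly $N=V(k\lambda+R)$ points of $P$. Put
$$P_0=\{x_0\},\qquad P_j=P\cap B(x_0,j\lambda+R),\quad 1\le j\le k.$$
To each $p\in P_j$, $j\ge1$, assign a {\it parent} in $P_{j-1}$ at distance at most $\lambda+2R$ from $p$. For $j=1$ take $x_0$. For $j>1$ take a point of $P$ within $R$ of the point of a geodesic $[x_0,p]$ at distance $\min(d_X(x_0,p),(j-1)\lambda)$ from $x_0$.

The disjoint union of the sets $P_j$ becomes a rooted tree. Each vertex has at most $M=V(\lambda+2R)$ children, and there are $N$ vertices of level $k$, which we call leaves. Put
$$m=\frac{N}{kM^{k-1}}=e^{h\lambda+o(\lambda)}.$$
For $j=k-1,k-2,\dots,0$ in turn, delete every vertex of level $j$ that has fewer than $m$ remaining children, together with its descendants. There are at most $M^j$ vertices of level $j$, and each deleted one carries fewer than $mM^{k-j-1}$ remaining leaves. So each of the $k$ stages removes fewer than $mM^{k-1}=N/k$ leaves. Hence the root survives. In the remaining tree every vertex of level less than $k$ has at least $m$ children.

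Define a random map $F:B_k\to X$ as follows. The empty word goes to the root $x_0$. Once $F(w)$ is chosen, $F(w0)$ and $F(w1)$ are children of $F(w)$ in the remaining tree, chosen uniformly and independently. For large $\lambda$ we always have
$$d_X(Fu,Fv)\le d(u,v)(\lambda+2R)\le(d(u,v)+1)\lambda.$$

Let $u\ne v$ and $|v|\ge|u|$. Put $b=d^*(u,v)=|v|-|u\wedge v|\ge1$, and condition on the values of $F$ on all prefixes of $u$. The point $F(v)$ is obtained from $F(u\wedge v)$ by $b$ further random choices. A point of $P_{|v|}$ has only one chain of ancestors, so $F(v)$ takes any given value with conditional probability at most $m^{-b}$. Therefore
$$\mathbb P\bigl(d_X(Fu,Fv)\le(b-1)\lambda\bigr)\le V((b-1)\lambda)\,m^{-b}\le e^{-h\lambda+o(\lambda)}\to0.$$
The number of pairs $u,v$ does not depend on $\lambda$. So for all large $\lambda$ the map $F$ is a weak $\lambda$-model with positive probability. \qed

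\subsection{Proofs of Theorem \ref{exp} and Corollaries \ref{banach}, \ref{con}}
Lemmas \ref{reduce} and \ref{weakmodels} give maps $F_i$ satisfying (\ref{weak}). For any non-principal ultrafilter $\omega$ they define a map
$$F_\omega:A\to\operatorname{Con}_\omega(X,F_if_\emptyset,\lambda_i),\qquad
d_A^*(f,g)\le d(F_\omega f,F_\omega g)\le d_A(f,g).$$
This map is injective, and it is isometric on the set of restrictions of any one function.

Suppose that $X$ is hyperbolic, so that the cone is an $\mathbb R$-tree [Gr]. Given $f,g\in A$, let $e$ be their common restriction to $[0,s(f,g))$. The images of the segments $[e,f]$ and $[e,g]$ are geodesic segments which meet only at $F_\omega e$. Their union is thus a geodesic, and $d(F_\omega f,F_\omega g)=d_A(f,g)$. Since $\omega$ is arbitrary, $d_X(F_if,F_ig)/\lambda_i$ converges to $d_A(f,g)$. This proves Theorem \ref{exp}.

Each $B_k$ is isometric to a finite subset of $A$. By (\ref{weak}), for large $i$ the map $F_i$ has distortion at most $3$ on this subset, and all distances between the images of its points tend to infinity. A quasi-isometric embedding of $X$ into a Banach space would therefore give embeddings of all $B_k$ with uniformly bounded distortion. By Bourgain's theorem [Bo], such a Banach space is not superreflexive. This proves Corollary \ref{banach}.

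Finally, let $X$ be a Cayley graph, and take $F_i$ from Theorem \ref{exp} or from Theorem \ref{main}. We may move each value of $F_i$ to a nearest vertex. We may then translate $F_i$ so that $F_if_\emptyset$ is any prescribed group element. The maps $F_\omega$ give Corollary \ref{con}. \qed

\section{Proof of Theorem \ref{main}}
By Lemma \ref{reduce} it is enough to show in each case that $X$ has models. We fix $k\ge1$ and a basepoint $o\in X$. Constants in $O(\cdot)$ do not depend on $\lambda$. When a group acts on $X$ we write $\|g\|=d_X(o,go)$.

\subsection{Part (a)}
Let $(\cdot|\cdot)$ be the Gromov product based at $o$, extended to $X\cup\partial X$ (see [BH, III.H.3]). There is $\delta$ such that on $X\cup\partial X$
\begin{equation}\label{hyp}
(x|z)\ge\min\{(x|y),(y|z)\}-\delta.
\end{equation}
A nonempty set $Y\subset\partial X$ is {\it uniformly perfect} if there is $R$ such that for every $\xi\in Y$ and $r\ge R$ some $\eta\in Y$ satisfies $|(\xi|\eta)-r|\le R$. A visual metric on $\partial X$ is comparable to $e^{-\varepsilon(\xi|\eta)}$ for some $\varepsilon>0$. Hence connected sets with more than one point are uniformly perfect.

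Let $\lambda\ge R$ and put $r_w=(|w|+1)\lambda$ for $w\in B_k$. Starting from an arbitrary point for the empty word, choose $\xi_w\in Y$ inductively so that
$$\xi_{w0}=\xi_w,\qquad|(\xi_w|\xi_{w1})-r_w|\le R.$$
Take $p_w\in X$ with $(p_w|\xi_w)\ge r_w$, and let $F(w)$ be the point of a geodesic $[o,p_w]$ at distance $r_w$ from $o$. Then $(Fw|\xi_w)\ge r_w-\delta$. Repeated use of (\ref{hyp}) gives
\begin{equation}\label{prefix}
(Fv|\xi_w)\ge r_w-O(1)\qquad\text{whenever $w$ is a prefix of $v$.}
\end{equation}

Let $w=u\wedge v$. By (\ref{hyp}) and (\ref{prefix}), $(Fu|Fv)\ge r_w-O(1)$. We claim that also $(Fu|Fv)\le r_w+O(1)$. This is clear if $w$ is $u$ or $v$. Otherwise we may assume that $u$ begins with $w0$ and $v$ with $w1$. Then
$$r_w+R\ge(\xi_{w0}|\xi_{w1})\ge\min\{r_w+\lambda-O(1),\,(Fu|Fv)\}-2\delta,$$
which proves the claim for large $\lambda$. Consequently
$$d_X(Fu,Fv)=r_u+r_v-2(Fu|Fv)=\lambda\,d(u,v)+O(1),$$
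and $F$ is a $\lambda$-model for large $\lambda$. \qed

\subsection{Part (b)}
We use a random walk indexed by a tree, in the sense of Benjamini and Peres [BP]. The idea that two independent continuations of a walk of positive speed separate linearly was used in [LNP] to bound Euclidean distortion from below. Here we use the exact rate of separation.

Let a countable group $G$ act isometrically on $X$. Let $\mu$ be a symmetric probability measure on $G$ with $\sum\mu(g)\|g\|<\infty$, and let $W_n$ be a product of $n$ independent elements with law $\mu$. By Kingman's subadditive ergodic theorem [Ki], $\|W_n\|/n$ converges almost surely to a constant $\ell$, the {\it speed}.
\begin{lemma}\label{walk}
If $\ell>0$, then $X$ has models.
\end{lemma}
\noindent{\bf Proof.}
Put $n=\lfloor\lambda/\ell\rfloor$. Label the edges of $B_k$ by independent copies of $W_n$. Let $\varphi(w)$ be the product of the labels along the path from the root to $w$, and put $F(w)=\varphi(w)o$.

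The element $\varphi(u)^{-1}\varphi(v)$ is the product of the labels of the $d(u,v)$ distinct edges between $u$ and $v$, some of them inverted. As $\mu$ is symmetric, this element has the law of $W_{nd(u,v)}$. Hence
$$\frac{d_X(Fu,Fv)}{\lambda}=\frac{\|\varphi(u)^{-1}\varphi(v)\|}{\lambda}\to d(u,v)$$
in probability as $\lambda\to\infty$. There are finitely many pairs $u,v$, so $F$ is a $\lambda$-model with probability tending to $1$. \qed

\smallskip
Now let $G$ be non-amenable and act geometrically on $X$. Let $\mu$ be uniform on a finite symmetric generating set. By Kesten's theorem [Kes], convolution by $\mu$ has norm $\theta<1$ on $\ell^2(G)$. So $\mathbb P(W_n=g)\le\theta^n$ for all $g$. By the \v Svarc--Milnor lemma [BH, I.8.19], there is $C$ with $\#\{g\mid\|g\|\le r\}\le Ce^{Cr}$ for all $r\ge0$. For small $\varepsilon>0$ we get
$$\mathbb P(\|W_n\|\le\varepsilon n)\le Ce^{C\varepsilon n}\theta^n\to0.$$
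Thus $\ell>0$, and Lemma \ref{walk} applies. \qed

\subsection{Part (c)}
On an amenable group the speed may vanish, so we need another source of trees. We say that an action of a group $H$ on a nonempty complete metric space $Z$ is {\it dilating} if no point is fixed by all of $H$ and there is a nonzero homomorphism $\chi:H\to\mathbb R$ such that
$$d_Z(gz,gz')=e^{\chi(g)}d_Z(z,z')\qquad\text{for all }g\in H,\ z,z'\in Z.$$
In Step 1 we show that a dilating action produces models. In Steps 2--5 we construct such an action for a subgroup of finite index.

\subsection*{Step 1.}
Contracting maps are used in [Br] and [CT] to produce free subsemigroups. To avoid losing a multiplicative constant, we choose a contraction which is almost optimal for the metric of $X$.
\begin{lemma}\label{dilate}
If $H$ acts geometrically on $X$ and has a dilating action on some space $Z$, then $X$ has models.
\end{lemma}
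\noindent{\bf Proof.}
By the \v Svarc--Milnor lemma, $|\chi(g)|\le C(\|g\|+1)$ for some $C$. Applying this to high powers of $g$ gives $|\chi(g)|\le C\|g\|$. Let $L>0$ be the least constant such that
\begin{equation}\label{L}
|\chi(g)|\le L\|g\|\qquad\text{for all }g\in H.
\end{equation}
Put $\eta=1/(4k)$ and choose $t\in H$ with $-\chi(t)\ge(1-\eta)L\|t\|>0$. This element is a contraction of $Z$, so it has a fixed point $z$. Choose $q\in H$ with $qz\ne z$.

Let $n=\lfloor\lambda/\|t\|\rfloor$. For a word $w=w_1\dots w_j$ put
$$\varphi(w)=q^{w_1}t^n\,q^{w_2}t^n\cdots q^{w_j}t^n,\qquad F(w)=\varphi(w)o.$$
For $u,v,w\in B_k$ we have
\begin{gather}
d_X(Fu,Fv)\le d(u,v)(\lambda+\|q\|),\label{upper}\\
\chi(\varphi(w))\le-(1-\eta)L|w|\lambda+O(1).\label{height}
\end{gather}
Inequality (\ref{upper}) is the required upper bound. For the lower bound we cancel the common prefix of $u$ and $v$ and assume that $u\wedge v$ is empty. Fix a geodesic $\gamma$ from $Fu$ to $Fv$. Let $R$ be such that every point of $X$ is within $R$ of the orbit $Ho$.

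{\it Claim.} For large $\lambda$ there are $y\in\gamma$ and $g\in H$ with $d_X(y,go)\le R$ and $\chi(g)\ge-O(\log\lambda)$.

If $u$ or $v$ is empty, take $y=o$ and $g=1$. Otherwise we may assume that $u$ begins with $0$ and $v$ with $1$. By induction on $|w|$, the distance $d_Z(\varphi(w)z,z)$ is bounded independently of $n$. Hence $t^n\varphi(w)z\to z$ as $n\to\infty$, for each $w$. It follows that $\varphi(u)z\to z$ and $\varphi(v)z\to qz$. So for large $\lambda$
$$d_Z(\varphi(u)z,\varphi(v)z)\ge c,\qquad\text{where } c=\tfrac12d_Z(z,qz)>0.$$

Subdivide $\gamma$ by points $y_0,\dots,y_m$ into pieces of length at most $1$. By (\ref{upper}) we can take $m=O(\lambda)$. Choose $g_j\in H$ with $d_X(y_j,g_jo)\le R$, where $g_0=\varphi(u)$ and $g_m=\varphi(v)$. The elements $g_j^{-1}g_{j+1}$ belong to the finite set $\{g\mid\|g\|\le2R+1\}$. Hence, for a constant $M$ independent of $\lambda$,
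$$c\le\sum_{j=0}^{m-1}d_Z(g_jz,g_{j+1}z)
=\sum_{j=0}^{m-1}e^{\chi(g_j)}d_Z(z,g_j^{-1}g_{j+1}z)\le Mm\max_je^{\chi(g_j)}.$$
Thus $\chi(g_j)\ge-\log(Mm/c)$ for some $j$, and the claim is proved.

Using the claim, (\ref{L}) and (\ref{height}), we obtain
\begin{align*}
d_X(Fu,Fv)&=d_X(Fu,y)+d_X(y,Fv)\\
&\ge\|\varphi(u)^{-1}g\|+\|\varphi(v)^{-1}g\|-2R\\
&\ge\frac{2\chi(g)-\chi(\varphi(u))-\chi(\varphi(v))}{L}-2R\\
&\ge(1-\eta)\,d(u,v)\,\lambda-O(\log\lambda).
\end{align*}
Since $\eta\, d(u,v)\le1/2$, the map $F$ is a $\lambda$-model for all large $\lambda$. \qed

\subsection*{Step 2.}
Let $K$ be a group with a finite symmetric generating set $S$, and let $\chi:K\to\mathbb R$ be a nonzero homomorphism. For $g,g'\in K$ define
$$D(g,g')=\inf\,\max_j\chi(g_j),$$
where the infimum is over the paths $g=g_0,\dots,g_m=g'$ with $g_j^{-1}g_{j+1}\in S$. The function $D$ is symmetric, $D(g,g')\ge\max\{\chi(g),\chi(g')\}$, and
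\begin{equation}\label{D}
\begin{gathered}
D(g,g'')\le\max\{D(g,g'),D(g',g'')\},\\
D(xg,xg')=\chi(x)+D(g,g')\quad\text{for }x\in K.
\end{gathered}
\end{equation}
We call $\chi$ {\it tame} if there is $C$ such that $D(g,g')\le\max\{\chi(g),\chi(g')\}+C$ for all $g,g'$. The following lemma restates part of the theory of Bieri, Neumann and Strebel [BNS]. Part (i) is a version of Brown's description of their invariant by actions on trees [Bro].
\begin{lemma}\label{tame}
(i) If some nonzero $\chi$ is not tame, then $K$ has a dilating action.

(ii) Let $[K,K]\le N\le K$. If every nonzero $\chi$ vanishing on $N$ is tame, then $N$ is finitely generated.
\end{lemma}
\noindent{\bf Proof.}
(i) Define the distance between distinct $g,g'\in K$ to be $e^{D(g,g')}$. By (\ref{D}) this is an ultrametric, and left multiplication by $x$ multiplies it by $e^{\chi(x)}$. The action extends to the completion $Z$. Suppose that $z\in Z$ is fixed by $K$, and put $c=d_Z(z,1)$. Then $d_Z(z,g)=ce^{\chi(g)}$ for all $g$, so $e^{D(g,g')}\le c\max\{e^{\chi(g)},e^{\chi(g')}\}$ for $g\ne g'$. Since also $D(g,g)=\chi(g)$, this means that $\chi$ is tame.

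(ii) We use the following theorem ([BNS, Theorem B1]; for this formulation see [St, Theorem A4.1]). The group $N$ is finitely generated if and only if, for every nonzero $\chi$ vanishing on $N$, the set $\{\chi\le0\}$ spans a connected subgraph of the Cayley graph of $K$.

Let $\chi$ be tame with constant $C$, and pick $x\in S$ with $\chi(x)<0$. If $\chi(g),\chi(g')\le0$, the paths $g,gx,gx^2,\dots$ and $g',g'x,g'x^2,\dots$ stay in $\{\chi\le0\}$. For large $j$ we have $D(gx^j,g'x^j)<0$, so the two paths can be joined inside this set. \qed

\subsection*{Step 3.}
We need to pass from nilpotent quotients to abelian ones. Kernels of maps onto nilpotent groups are studied by means of $\Sigma$-invariants in [Kl], and related finiteness questions in [Ku]. We give a direct proof of the statement we need, without claiming that it is new.
\begin{lemma}\label{lcs}
Suppose that $H$ and $[H,H]$ are finitely generated. Then every normal subgroup $N$ of $H$ with nilpotent quotient is finitely generated.
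\end{lemma}
\noindent{\bf Proof.}
Let $H_1=H$ and $H_{c+1}=[H,H_c]$. For some $c$ we have $H_c\le N$, and $N/H_c$ is finitely generated, being a subgroup of a finitely generated nilpotent group. So it suffices to prove by induction that all $H_c$ are finitely generated.

Suppose that $K=H_c$ is finitely generated, where $c\ge2$. By Lemma \ref{tame}(ii) it is enough to prove that every nonzero $\chi:K\to\mathbb R$ vanishing on $H_{c+1}$ is tame. Define $D$ on $K$ as in Step 2.

For $a\in H$ let $\sigma_a(g)=aga^{-1}$. This automorphism of $K$ preserves $\chi$. Put $C_a=\max_{x\in S}D(1,\sigma_ax)\ge0$. For an edge $(g,gx)$, (\ref{D}) gives $D(\sigma_ag,\sigma_a(gx))\le\chi(g)+C_a$. Applying this along paths, we get
\begin{equation}\label{conj}
D(\sigma_ag,\sigma_ag')\le D(g,g')+C_a\qquad\text{for all }g,g'\in K.
\end{equation}

The function $(a,b)\mapsto\chi([a,b])$ on $H\times H_{c-1}$ is a homomorphism in each variable. It is not zero, since these commutators generate $K$. So we can choose $a,b$ with $\chi([a,b])=-\kappa<0$. Let $C$ be the largest of the constants $C_{a^{\pm1}},C_{b^{\pm1}}$, and fix $n$ with $\kappa n^2>4nC$. The element $z=[a^n,b^n]\in K$ satisfies $\chi(z)=-\kappa n^2$.

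The automorphism $\sigma_z^{-1}$ is a composition of $4n$ automorphisms $\sigma_{a^{\pm1}},\sigma_{b^{\pm1}}$. So (\ref{conj}) gives
$$D(g,g')\le4nC+D(zgz^{-1},zg'z^{-1}).$$
On the other hand, put $C'=D(1,z^{-1})$. By (\ref{D}),
$$D(zg,zgz^{-1})\le\chi(g)+C',\qquad D(zg,zg')=D(g,g')-\kappa n^2.$$
Passing from $zgz^{-1}$ to $zg'z^{-1}$ through $zg$ and $zg'$, we conclude that
$$D(g,g')\le4nC+\max\{\chi(g)+C',\ \chi(g')+C',\ D(g,g')-\kappa n^2\}.$$
By the choice of $n$, the maximum cannot be attained at the third term. Therefore $\chi$ is tame. \qed

\subsection*{Step 4.}
The next lemma goes back to arguments of Chou [Ch] and Osin [Os]. We say that a group has {\it property} (F) if each of its normal subgroups with virtually polycyclic quotient is finitely generated. In particular, the group itself is then finitely generated.
\begin{lemma}\label{ea}
An elementary amenable group with property (F) is virtually polycyclic.
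\end{lemma}
\noindent{\bf Proof.}
Let $\mathcal C$ be the class of groups which either lack property (F) or are virtually polycyclic. By [Ch], the elementary amenable groups form the smallest class that contains the finite and the abelian groups and is closed under extensions and directed unions. Since (F) implies finite generation, $\mathcal C$ contains the finite and the abelian groups and is closed under directed unions. It remains to treat extensions. Recall that the class of virtually polycyclic groups is closed under extensions, and that all their subgroups are finitely generated.

Let $G$ have (F), and let $K$ be a normal subgroup with $K,G/K\in\mathcal C$. The quotient $G/K$ inherits (F), so it is virtually polycyclic, and $K$ is finitely generated. It suffices to show that $K$ has (F).

Let $M$ be normal in $K$ with $K/M$ virtually polycyclic. As $K$ is finitely generated, it has a characteristic subgroup $E$ of finite index whose image in $K/M$ is solvable. The terms $E^{(j)}$ of the derived series of $E$ are normal in $G$, and $G/E$ is virtually polycyclic. If $G/E^{(j)}$ is virtually polycyclic, then $E^{(j)}$ is finitely generated by (F), and so $G/E^{(j+1)}$ is virtually polycyclic. Thus all $E^{(j)}$ are finitely generated and all $G/E^{(j)}$ are virtually polycyclic. For some $j$ we have $E^{(j)}\le M$, and it follows that $M$ is finitely generated. \qed

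\subsection*{Step 5.}
Let $G$ be as in part (c). Subgroups of finite index in $G$ also act geometrically on $X$. By Lemma \ref{dilate} it is enough to find one that has a dilating action.

{\it Case 1.} Some virtually polycyclic quotient of $G$ is not virtually nilpotent. We use two known results.

The first is due to Groves (see [Br, Theorem 1.6 and sections 4, 5]). A finitely generated solvable group which is not virtually nilpotent has a subgroup of finite index that maps onto a non-virtually nilpotent group of affine maps $x\mapsto\alpha x+\beta$ of some field. The second is [Ti, Lemma 4.1] (see also [Br, Lemma 2.2]). If $\alpha$ has infinite order in the multiplicative group of a finitely generated field, then this field embeds into a local field in such a way that $|\alpha|\ne1$.

By the first result, a subgroup $H$ of finite index in $G$ maps onto such an affine group $\Gamma$, and we may take the field to be finitely generated. The linear parts of the elements of $\Gamma$ form a finitely generated abelian group. It is infinite, as otherwise $\Gamma$ would be virtually abelian. So it contains an element of infinite order. By the second result, $H$ acts by affine maps on a local field $Z$, and $\chi=\log|\alpha|$ is nonzero. There is no common fixed point, as otherwise $\Gamma$ would be abelian. The action is dilating.

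{\it Case 2.} All virtually polycyclic quotients of $G$ are virtually nilpotent. Then $G$ is not virtually polycyclic. By Lemma \ref{ea} it has a normal subgroup $N$ which is not finitely generated and for which $G/N$ is virtually polycyclic, hence virtually nilpotent. Let $H\ge N$ be a subgroup of finite index in $G$ with $H/N$ nilpotent. By Lemma \ref{lcs}, $[H,H]$ is not finitely generated. By Lemma \ref{tame}(ii), some nonzero homomorphism $H\to\mathbb R$ is not tame. By Lemma \ref{tame}(i), $H$ has a dilating action.

This finishes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{iff}}
Theorem \ref{main} shows that (iii) implies (ii), and (ii) clearly implies (i). Suppose that $G$ is virtually nilpotent. By [Ba] and the \v Svarc--Milnor lemma, there is $p\ge0$ such that $\#\{g\mid\|g\|\le r\}$ lies between two positive multiples of $r^p$ for $r\ge1$. Hence there is $m$ such that, for all large $r$, no ball of radius $2r$ in $X$ contains $m$ points at mutual distances at least $r$.

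The constant functions on $[0,1)$ are infinitely many points of $A$ at distance $1$ from $f_\emptyset$ and at distance $2$ from each other. An isometric embedding at infinity would send $m$ of them to a forbidden configuration with $r=\lambda_i$, for large $i$. So (i) implies (iii). \qed

\section*{References}

\noindent [Ad] S.I. Adian, Random walks on free periodic groups, Math. USSR Izv. 21, 1983, 425--434.

\noindent [Ba] H. Bass, The degree of polynomial growth of finitely generated nilpotent groups, Proc. London Math. Soc. 25, 1972, 603--614.

\noindent [BP] I. Benjamini, Y. Peres, Tree-indexed random walks on groups and first passage percolation, Probab. Theory Related Fields 98, 1994, 91--112.

\noindent [BS] I. Benjamini, O. Schramm, Every graph with a positive Cheeger constant contains a tree with a positive Cheeger constant, GAFA 7, 1997, 403--419.

\noindent [BNS] R. Bieri, W.D. Neumann, R. Strebel, A geometric invariant of discrete groups, Invent. Math. 90, 1987, 451--477.

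\noindent [Bo] J. Bourgain, The metrical interpretation of superreflexivity in Banach spaces, Israel J. Math. 56, 1986, 222--230.

\noindent [Br] E. Breuillard, On uniform exponential growth for solvable groups, Pure Appl. Math. Q. 3, 2007; arXiv:math/0602076.

\noindent [BH] M. Bridson, A. Haefliger, Metric spaces of non-positive curvature, Springer--Verlag, 1999.

\noindent [Bro] K.S. Brown, Trees, valuations, and the Bieri--Neumann--Strebel invariant, Invent. Math. 90, 1987, 479--504.

\noindent [Ch] C. Chou, Elementary amenable groups, Illinois J. Math. 24, 1980, 396--407.

\noindent [CT] Y. de Cornulier, R. Tessera, Quasi-isometrically embedded free sub-semigroups, Geom. Topol. 12, 2008, 461--473.

\noindent [DS] C. Dru\c tu, M. Sapir, Tree-graded spaces and asymptotic cones of groups, Topology 44, 2005, 959--1058.

\noindent [DP] A. Dyubina, I. Polterovich, Explicit constructions of universal $\mathbb R$-trees and asymptotic geometry of hyperbolic spaces, Bull. London Math. Soc. 33, 2001, 727--734; arXiv:math/9904133.

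\noindent [EO] A. Erschler, D. Osin, Fundamental groups of asymptotic cones, Topology 44, 2005, 827--843.

\noindent [Gr] M. Gromov, Asymptotic invariants of infinite groups, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

\noindent [Ke] C. Kent, Asymptotic cones of HNN extensions and amalgamated products, arXiv:1210.4420.

\noindent [Kes] H. Kesten, Full Banach mean values on countable groups, Math. Scand. 7, 1959, 146--156.

\noindent [Ki] J.F.C. Kingman, The ergodic theory of subadditive stochastic processes, J. Roy. Statist. Soc. Ser. B 30, 1968, 499--510.

\noindent [Kl] K. Klinge, Sigma invariants for partial orders on nilpotent groups, arXiv:2311.00620.

\noindent [Ku] B. Kuckuck, Finiteness properties of fibre products over virtually nilpotent quotients, arXiv:2609.08911.

\noindent [LNP] J.R. Lee, A. Naor, Y. Peres, Trees and Markov convexity, GAFA 18, 2009, 1609--1659.

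\noindent [Ly] R. Lyons, Random walks and the growth of groups, C. R. Acad. Sci. Paris 320, 1995, 1361--1366.

\noindent [MNO] J. Mayer, J. Nikiel, L. Oversteegen, Universal spaces for $\mathbb R$-trees, Trans. AMS 334, 1992, 411--432.

\noindent [MN] M. Mendel, A. Naor, Markov convexity and local rigidity of distorted metrics, J. Eur. Math. Soc. 15, 2013, 287--337.

\noindent [Os] D. Osin, Algebraic entropy of elementary amenable groups, Geom. Dedicata 107, 2004, 133--151.

\noindent [Si] A. Sisto, Separable and tree-like asymptotic cones of groups, arXiv:1010.1199.

\noindent [St] R. Strebel, Notes on the Sigma invariants, arXiv:1204.0214.

\noindent [Ti] J. Tits, Free subgroups in linear groups, J. Algebra 20, 1972, 250--270.
\end{document}
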